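\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\KD}{$k$-\textsc{Dyck Edit Distance}}

\begin{document}
\title{Two-pass streaming Dyck edit distance with error correcting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dyck edit distance of a sequence of $n$ brackets is the least number of insertions, deletions and substitutions that make it well-bracketed. Magniez, Mathieu and Nayak (STOC 2010) showed that distance zero can be recognised in polylogarithmic space by reading the sequence once in each direction, although passes in a single direction need polynomial space. We show that the same two passes suffice to compute the distance exactly, up to a threshold $k$, in $\Oh(k^2\log^6 n)$ words of space. A third pass lists an optimal set of edits. The algorithm recovers mismatches from sketches, as does the \textsc{Error Correcting} approach of Radoszewski and Starikovskaya to streaming pattern matching. We also prove that every two-pass algorithm needs $\Omega(\min\{k^2,n^{2/5}\})$ bits. This determines the two-pass space complexity of the problem up to polylogarithmic factors for all $k\le n^{1/5}$.
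\end{abstract}

\section{Introduction}
In this work we study how much memory is needed to repair a stream of brackets. The input is a word $w$ of length $n$ whose symbols are opening and closing brackets of various types, such as the tags of an XML document. Its \emph{Dyck edit distance} $\dist(w)$ is the least number of insertions, deletions and substitutions that make it well-bracketed. In the \KD{} problem we must output $\min\{\dist(w),k+1\}$.

The streaming complexity of the case $k=0$ was first studied by Magniez, Mathieu and Nayak~\cite{MMN}. For two types of brackets they gave a one-pass algorithm with $\Oh(\sqrt{n\log n})$ bits of space and a nearly matching lower bound. More passes in the same direction help little, as $p$ such passes need $\Omega(\sqrt n/p)$ bits~\cite{JN}; see also~\cite{CCKM}. In contrast, one forward and one backward pass bring the space down to $\Oh(\log^2 n)$ bits~\cite{MMN}.

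Krebs, Limaye and Srinivasan~\cite{KLS} extended the one-pass algorithm to $k$ errors, using $\Oh(k\log n+\sqrt{n\log n})$ bits. Their errors may change the type of a bracket, but may not insert it, delete it, or turn it around. Under this restriction one knows in advance which brackets have to be compared. A general edit destroys this knowledge, since a single deletion can change the partners of almost all brackets.

General edits are well studied in the offline setting. Backurs and Onak~\cite{BO} solved \KD{} in $\Oh(n+k^{16})$ time. This was improved by Fried et al.~\cite{Fried}, and recently to $\Oh(n)+\tilde\Oh(k^3)$ by di Gravina~\cite{diG}. These algorithms use linear space. For the edit distance of two streaming strings, the space was reduced from $\tilde\Oh(k^8)$~\cite{BZ} to $\tilde\Oh(k^3)$~\cite{JNW} and then to $\tilde\Oh(k^2)$~\cite{KPS,BK}. To our knowledge, it was open whether \KD{} can be solved in $\poly(k,\log n)$ space with any constant number of passes. Our first contribution is such an algorithm. By the lower bound above, its number of passes is the smallest possible.

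\begin{theorem}\label{th:upper}
\KD{} can be solved with one forward and one backward pass in $\Oh(k^2\log^6 n)$ words of space. If $\dist(w)\le k$, one more pass lists the edits of an optimal repair together with their positions. The algorithm errs with probability at most $1/\poly(n)$.
\end{theorem}

We have not optimised the running time. Each symbol is processed in polynomial time. The computation after the second pass takes $n^{\Oh(\log n)}$ time within the stated space, or polynomial time with $\Oh(k^4\log^2 n)$ additional words. Table~\ref{tab} compares the theorem with earlier work.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Source & Errors & Passes & Space in bits\\\hline\hline
Magniez et al.~\cite{MMN} & none & one & $\Oh(\sqrt{n\log n})$\\\hline
Magniez et al.~\cite{MMN} & none & two, opposite & $\Oh(\log^2 n)$\\\hline
Krebs et al.~\cite{KLS} & $k$ changes of type & one & $\Oh(k\log n+\sqrt{n\log n})$\\\hline
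Theorem~\ref{th:upper} & $k$ arbitrary edits & two, opposite & $\Oh(k^2\log^7 n)$\\\hline
Theorem~\ref{th:lower} & $k$ arbitrary edits & any two & $\Omega(\min\{k^2,n^{2/5}\})$\\\hline
\end{tabular}
\caption{Streaming bounds for bracket sequences. The first three rows are for two types of brackets, and the last two for polynomially many.}\label{tab}
\end{table}

Radoszewski and Starikovskaya~\cite{RS} equipped streaming $k$-mismatch with a feature called \textsc{Error Correcting}, which recovers the mismatches themselves from fingerprints. They then solved a harder problem, weighted pattern matching, by making a cheap canonical guess (the heavy string), recovering the few places where the guess is wrong, and evaluating the true objective from these places alone.

We also use error correcting, and our algorithm has a similar outline. Our guess is the pairing made by a stack that ignores types. It splits $w$ into pairs of strings, where one string of each pair can be streamed in the forward pass and the other in the backward pass. We cut these strings into compressible blocks, so that edits become mismatches of blocks, and recover the mismatching blocks. An optimal repair may also pair brackets from unrelated strings. We show that the second pass learns where this can happen just in time to save the blocks involved.

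Several ingredients come from other work. Turning edits into mismatches of compressed blocks is an idea of Bhattacharya and Kouck\'y~\cite{BK}; we use a different cutting rule and analyse it from scratch. Decompositions of a bracket sequence into instances of string edit distance were used for approximation in~\cite{KS23,Das}. The test of Lemma~\ref{lem:dirty} is essentially the two-pass test of~\cite{MMN}.

Our second contribution shows that the quadratic dependence on $k$ is necessary. Such a bound cannot come from the communication complexity of string edit distance, which has sketches of size $k\cdot n^{o(1)}$~\cite{KS24}.

\begin{theorem}\label{th:lower}
Suppose that an algorithm makes two passes, in any directions, and solves \KD{} with probability at least $2/3$ on words of even length $n$ with up to $n$ types. Then it uses $\Omega(\min\{k^2,n^{2/5}\})$ bits of space.
\end{theorem}

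Both theorems also hold, with the same proofs, when the only edits allowed are arbitrary substitutions.

\paragraph{Model of computation} The algorithm knows $n$ and $k$, where $1\le k\le n$, and keeps its memory between passes. Types are positive integers bounded by $\poly(n)$, and a machine word has $\Oh(\log n)$ bits. The upper bound counts all space, including random bits and the final computation. We put $\lambda=\lceil\log_2 n\rceil$. The abbreviation w.h.p.\ means with probability $1-n^{-c}$ for a constant $c$ of our choice.

\section{Block Mismatch with Error Correcting}\label{sec:blocks}
In this section we consider a fixed family of at most $n$ pairs of strings $(X_b,Y_b)$. Each string has length at most $n/2$, and the total length is at most $n$. We cut the strings into blocks and recover the blocks in which $X_b$ and $Y_b$ differ.

\subsection{Preliminaries}
\paragraph{Fingerprints and error correcting} The fingerprint of a string $S$ of positive integers is $\phi(S)=\sum_i S[i]r^i \bmod p$, where $p=\poly(n)$ is a large prime and $r$ is random~\cite{KR}. Any fixed $\poly(n)$ distinct strings of length $\Oh(n)$ have distinct fingerprints w.h.p. Each of our uses of fingerprints has its own independent $r$. We need error correcting in the following standard form.

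\begin{fact}[see~\cite{PL,CKP}]\label{fct:sketch}
Let a vector in $\{-1,0,1\}^{\poly(n)}$ be given by a stream of increments and decrements. With $\Oh(\sigma)$ words and polynomial time one can recover the vector if it has at most $\sigma$ non-zero coordinates, and otherwise report failure w.h.p.
\end{fact}

The sketch consists of $2\sigma$ Reed--Solomon syndromes and a fingerprint that checks the decoded vector.

\paragraph{Lempel--Ziv parsing} We parse a string from left to right. Each \emph{phrase} is the shortest prefix of the remainder that has no occurrence starting earlier; the last phrase may be incomplete. A phrase is stored as its length, its last letter, and the leftmost occurrence of the rest of it. Any letter can be retrieved by following these pointers. Hence the parse of a growing string can be maintained in polynomial time with $\Oh(1)$ words per phrase.

Let $d_\ell(S)$ be the number of distinct substrings of $S$ of length $\ell$. Put $W(S)=\sum_\ell d_\ell(S)/\ell$, where $\ell$ ranges over the powers of two. The next lemma is a variant of a bound from~\cite{RRRS}.

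\begin{lemma}\label{lem:lz}
A string $S$ of length at most $n$ has at most $4W(S)+\Oh(\lambda)$ phrases.
\end{lemma}
\begin{proof}
Consider the complete phrases with length in $[2^j,2^{j+1})$. They start at least $2^j$ positions apart, so all but five of them start at positions $i$ with $2^j\le i\le |S|-2^{j+2}+1$. For such a phrase, take the $2^j$ substrings of length $2^{j+2}$ that start in $(i-2^j,i]$. Each contains the phrase, so it has no earlier occurrence. Different phrases yield different starting positions, and thus different strings. There are therefore at most $d_{2^{j+2}}(S)/2^j+5$ such phrases. Summing over $j$ gives the claim.
\end{proof}

\subsection{Cutting strings into blocks}
Let $K\le\poly(n)$ be a positive integer and let $\tau=2\lambda+8$. Let $h$ be a random polynomial of degree less than $\tau$ modulo $p$, so that its values are $\tau$-wise independent.

\begin{definition}
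A string $S$ is a \emph{trigger} if $|S|$ is a power of two and $h(\phi(S))<p/(K|S|)$. To split a string into \emph{blocks}, we read it from left to right and cut whenever the part read since the last cut ends with a trigger. Blocks are numbered from $0$, and the last one may be empty.
\end{definition}

A string whose length $\ell\le n$ is a power of two is a trigger with probability between $1/(K\ell)$ and $2/(K\ell)$. The \emph{offset} of a cut or a block is the number of letters before it. An \emph{alignment} of $X$ and $Y$ is a set of pairs $(s,t)$ with $X[s]=Y[t]$, strictly increasing in both coordinates. We condition on $\phi$ having no collisions among the substrings of our family.

\begin{lemma}\label{lem:cuts}
The blocks have the following properties.
\begin{enumerate}[(i)]
\item With probability at least $31/32$, every block of every string has $\Oh(K\lambda)$ phrases.
\item A given offset of a given string is a cut with probability at most $4/K$.
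\item Fix an alignment $\A$ of $X_b$ and $Y_b$ that leaves $e$ letters unaligned in total. With probability at least $1-4e\lambda/K$, the two strings have equally many cuts, and the offsets $s_i,t_i$ of their $i$-th cuts satisfy $(s_i,t_i)\in\A$ for all $i$. In this case $|s_i-t_i|\le e$, and the two sequences of blocks differ at no more than $e$ indices.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For even $\tau\ge4$, a sum of $\tau$-wise independent indicators with mean $m$ is zero with probability at most $8((\tau m+\tau^2)/m^2)^{\tau/2}$~\cite{BR}. If $W(S)\ge8\tau K$, the number of distinct triggers in $S$ is such a sum with $m\ge8\tau$. It is then zero with probability at most $8\cdot2^{-\tau}$. The family has at most $n^2$ substrings, so with probability at least $31/32$ every trigger-free substring has $W(S)<8\tau K$. A block without its last letter is trigger-free, and Lemma~\ref{lem:lz} applies.

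(ii) A cut requires a trigger that ends there, and $\sum_\ell 2/(K\ell)\le4/K$.

(iii) Mark every unaligned letter. Also mark every aligned letter whose successor is aligned, but not with the successor of its partner. Each mark of the second kind can be charged to an unaligned letter of the other string, so there are at most $2e$ marks. A mark lies in at most $\ell$ substrings of length $\ell$, and there are at most $\lambda$ relevant lengths. Hence some occurrence of a trigger contains a mark with probability at most $4e\lambda/K$.

Suppose that none does. A substring without marks is aligned with an equal, contiguous substring of the other string. So $\A$ gives a bijection between the occurrences of triggers in $X_b$ and in $Y_b$. The next cut is always the smallest right end of an occurrence that starts after the previous cut. Since $\A$ preserves order, the cuts correspond by induction. Aligned positions differ by at most $e$, and corresponding blocks without unaligned letters are equal.
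\end{proof}

\subsection{Recovering the mismatching blocks}
We call $(b,i)$ a \emph{mismatch} if the $i$-th blocks of $X_b$ and $Y_b$ differ, or if only one of them exists.

\begin{lemma}\label{lem:recover}
Suppose that each string arrives from left to right, with at most $\lambda$ strings in progress at a time. Given $\Delta\ge\lambda$, there is an algorithm with $\Oh(\Delta K\lambda)$ words of space that w.h.p.\ either reports failure or returns all mismatches, with the parses and offsets of their blocks. It does not fail if there are at most $\Delta$ mismatches and the event of Lemma~\ref{lem:cuts}(i) holds.
\end{lemma}
\begin{proof}
For each string in progress we keep the parse of its open block, and we fail if it exceeds the bound of Lemma~\ref{lem:cuts}(i). This is enough to detect triggers. To each finished block we append a separator.

As in~\cite{BZ}, we use a binary hierarchy to recover offsets. For each dyadic range $J\subseteq[0,2^\lambda)$ that contains a block index of the string, let $\psi$ be the fingerprint of the concatenation of the blocks in $J$, with their separators. If $|J|=1$, we emit the tuple $(b,J,\psi,j,\text{$j$-th phrase})$ for every phrase of the block. Otherwise we emit $(b,J,\psi,\ell)$, where $\ell$ is the total length of the blocks in the first half of $J$. Tuples of $X_b$ increment, and tuples of $Y_b$ decrement, the coordinates of a single vector, which we sketch by Fact~\ref{fct:sketch}.

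If $J$ contains no mismatch, its tuples cancel. Otherwise the two values of $\psi$ differ w.h.p., or only one exists. All tuples of $J$ then survive, and their signs tell which string they came from. A mismatch accounts for $\Oh(K\lambda)$ tuples, so $\sigma=\Oh(\Delta K\lambda)$ suffices. The singleton ranges give the parses. The offset of block $i$ is the sum of the values $\ell$ over the ranges that have $i$ in their second half.
\end{proof}

\section{Application~--- Dyck Edit Distance}
We prove Theorem~\ref{th:upper} in Section~\ref{sec:upper} and Theorem~\ref{th:lower} in Section~\ref{sec:lower}.

\subsection{Preliminaries}
\paragraph{Matchings} A \emph{matching} of a word is a set of disjoint, non-crossing pairs of positions. A pair is \emph{good} if it consists of an opening bracket and a later closing bracket of the same type. A good pair costs $0$, a closing bracket paired with a later opening bracket costs $2$, and any other pair costs $1$. An unpaired symbol costs $1$. It is well known that $\dist(w)$ is the minimum cost of a matching (see~\cite{Fried}). If only substitutions are allowed, an unpaired symbol costs $\infty$ instead.

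A symbol is \emph{faulty} if it is not in a good pair. A matching of cost $d$ has at most $2d$ faulty symbols. The next lemma is a form of the usual greedy rule~\cite{BO}.

\begin{lemma}\label{lem:exchange}
Let $\mu$ be a matching and let $(x,y)$ be a good pair. Suppose that the symbols strictly between $x$ and $y$ are paired by $\mu$ only among themselves. Then some matching of no greater cost contains $(x,y)$ and all pairs of $\mu$ that avoid $x$ and $y$.
\end{lemma}
\begin{proof}
Assume $(x,y)\notin\mu$. Remove the pairs containing $x$ or $y$ and add $(x,y)$. If $x$ or $y$ was unpaired, the number of unpaired symbols does not grow, and we are done.

Otherwise we also pair their former partners $x'$ and $y'$. A pair crossing this new pair would have crossed a removed one. There are three possible orders. If $x'<x<y<y'$, each removed pair cost at least $1$, and the new pair costs at most $2$. If $y'<x'<x$, the pair $(x',x)$ cost at least $1$. Either $(y',y)$ also cost at least $1$, or $y'$ is an opening bracket and the new pair costs at most $1$. The order $y<y'<x'$ is symmetric.
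\end{proof}

Applying the lemma repeatedly to adjacent brackets gives the following.

\begin{observation}\label{obs:cancel}
Deleting a well-bracketed substring does not change the distance.
\end{observation}

\paragraph{Balanced substrings} A substring is \emph{balanced} if it is well-bracketed when types are ignored.

\begin{lemma}\label{lem:balanced}
Fix a matching. If a balanced substring $F$ has $f$ faulty symbols, then at most $f$ good pairs have exactly one end in $F$.
\end{lemma}
\begin{proof}
Suppose that $g$ closing brackets of $F$ form good pairs with symbols to the left of $F$. Take the prefix of $F$ that ends with the last of them. Pairs do not cross, so each opening bracket of this prefix is faulty or has its partner in the prefix. The prefix has at least as many opening as closing brackets, so at least $g$ of its opening brackets are faulty. Symmetrically, the good pairs leaving $F$ to the right are at most as many as its faulty closing brackets.
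\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}\label{sec:upper}
We first split $w$ into pairs of strings and find the parts of $w$ that can be deleted. We then apply Lemma~\ref{lem:recover} and save some additional blocks. Finally, we show that this information determines the distance.

\subsubsection{Ladders}
Read $w$ with a stack that pushes every opening bracket and pairs every closing bracket with the top of the stack, regardless of type. We call the resulting pairs \emph{stack pairs}, and the brackets left unpaired \emph{loose}.

Halving $[1,n]$ repeatedly gives a binary tree of intervals, called \emph{nodes}, with at most $\lambda$ levels of internal nodes. An internal node $b$ has children $L_b$ and $R_b$, separated by its \emph{midpoint}. For an interval $I$, let $D(I)$ list from left to right the closing brackets of $I$ that have no stack partner in $I$. Let $U(I)$ list from right to left the opening brackets of $I$ that have no stack partner in $I$. We view both as strings of types. For adjacent intervals,
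\begin{equation}\label{eq:concat}
|D(IJ)|=|D(I)|+\max\{0,|D(J)|-|U(I)|\},\quad
|U(IJ)|=|U(J)|+\max\{0,|U(I)|-|D(J)|\}.
\end{equation}

\begin{definition}
The \emph{ladder} of an internal node $b$ consists of the stack pairs with one end in $L_b$ and the other in $R_b$. Its strings $X_b$ and $Y_b$ are the prefixes of $U(L_b)$ and $D(R_b)$ of length $\min\{|U(L_b)|,|D(R_b)|\}$.
\end{definition}

Thus $X_b[t]$ and $Y_b[t]$ form the $t$-th innermost pair of the ladder. Every stack pair belongs to exactly one ladder.

In the forward pass we keep a counter for each node $I$ that contains the current position. It counts the opening brackets of $I$ that are still on the stack. A closing bracket belongs to $D(I)$ exactly when it finds the counter at zero, and the final value of the counter is $|U(I)|$. So the forward pass can stream every $Y_b$, with at most $\lambda$ strings in progress. Symmetrically, the backward pass can stream every $X_b$.

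We store the loose brackets $D([1,n])$ and $U([1,n])$ explicitly. If either list is longer than $2k$, some prefix or suffix forces more than $2k$ faulty symbols, and we answer $k+1$.

\subsubsection{Dirty nodes}
A node is \emph{clean} if all stack pairs inside it are good, and \emph{dirty} otherwise. Ancestors of dirty nodes are dirty.

A stack pair that is not good spans a balanced substring that is not well-bracketed. By Lemma~\ref{lem:balanced}, this substring contains a faulty symbol. Hence, if $\dist(w)\le k$, each level has at most $2k$ dirty nodes. We answer $k+1$ as soon as we find more than $2k\lambda$ in total.

\begin{lemma}\label{lem:dirty}
With $\Oh(k\lambda)$ words, the backward pass can decide w.h.p.\ whether a node is dirty as soon as it has finished reading the node.
\end{lemma}
\begin{proof}
In the forward pass we keep a sum $F(I)$ modulo $p$ with each counter. An opening bracket of type $x$ that raises the counter to $c$ adds $xr^c$. A closing bracket of type $x$ that lowers it from $c$ subtracts $xr^c$. If $I$ is clean, the final sum is the fingerprint of the reverse of $U(I)$.

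For each $b$ with $|U(L_b)|\le|D(R_b)|$, we compare $F(L_b)$ with the fingerprint of the reverse of $Y_b$. If they differ, we store an \emph{alarm} for $b$. The backward pass performs the mirror test when $|D(R_b)|\le|U(L_b)|$.

A clean node never raises an alarm. A dirty node with two clean children has $X_b\ne Y_b$. At least one of the tests applies to it and raises an alarm w.h.p. So a node is dirty if and only if it has an alarm or a dirty child. Both are known when the backward pass finishes the node.
\end{proof}

We record every dirty node, together with $|D(I)|$ and $|U(I)|$ for both its children $I$, and we record these lengths for the root.

Let $v$ be the word obtained from $w$ by deleting all stack pairs that lie inside clean nodes. By Observation~\ref{obs:cancel}, $\dist(v)=\dist(w)$. The word $v$ consists of the loose brackets and the ladders of the dirty nodes. Each maximal clean node $I$ contributes $|D(I)|$ closing brackets followed by $|U(I)|$ opening brackets. Hence we know $v$ up to types, and it has $\Oh(k\lambda)$ maximal runs of opening or closing brackets.

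\begin{observation}\label{obs:gap}
If two consecutive letters of $X_b$, or of $Y_b$, occur in $v$ but are not adjacent there, then the smallest node containing both is dirty.
\end{observation}
\begin{proof}
The substring of $w$ between them is balanced. If it lies in a clean node, all of it is deleted.
\end{proof}

\begin{lemma}\label{lem:ladder}
Let $\mu$ be a matching of $v$ of cost at most $k$. For a dirty node $b$, the good pairs of $\mu$ with both ends in the ladder of $b$ form an alignment $\A_b$ of $X_b$ and $Y_b$. The alignments of the dirty nodes of one level leave at most $4k$ letters unaligned in total.
\end{lemma}
\begin{proof}
All these pairs enclose the midpoint of $b$ and do not cross, so they form an alignment. Let $F$ be the substring of $v$ spanned by the ladder, and let $f$ be its number of faulty symbols. The substring $F$ is balanced, and so is each gap between neighbouring brackets of the ladder.

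An unaligned letter is faulty, or forms a good pair with a symbol in a gap, or forms a good pair with a symbol outside $F$. By Lemma~\ref{lem:balanced} applied to the gaps, the first two kinds number at most $f$ together. By the same lemma applied to $F$, the third kind numbers at most $f$. The substrings $F$ of one level are disjoint, and $\mu$ has at most $2k$ faulty symbols.
\end{proof}

\subsubsection{Pinned blocks}
We now describe one \emph{trial}; the algorithm runs $\Oh(\log n)$ independent trials in parallel. A trial feeds the strings $X_b,Y_b$ of all internal nodes to Lemma~\ref{lem:recover}, with
\[K=160k\lambda^2,\qquad \Delta=4k\lambda.\]
In the backward pass it also \emph{pins} some blocks of the strings $X_b$. A block is kept, with its index and offset, for as long as it has a pin. There are two rules.

\begin{enumerate}[(P1)]
\item When the pass crosses the midpoint of a node $a$, it pins the open block of $X_b$ for every $b$ with $a=b$ or $a\subseteq L_b$. These pins are removed if $a$ turns out to be clean.
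\item For every dirty node $a\subseteq R_b$, let $t$ be the number of letters of $D(R_b)$ to the left of the midpoint of $a$. The pass pins every block $X_b(s,s']$ such that $[s,s']$ meets $[t-4k,t+4k]$.
\end{enumerate}

Rule (P2) is where we need Lemma~\ref{lem:dirty} to answer on time. The backward pass finishes $R_b$ before $X_b$ begins, so it already knows all dirty nodes $a\subseteq R_b$. The part of $R_b$ to the left of the midpoint of $a$ is a concatenation of children of such nodes. Hence $t$ can be computed by~\eqref{eq:concat}.

A trial is abandoned if Lemma~\ref{lem:recover} reports failure, or if more than $41k\lambda^2$ blocks are pinned at once.

Consider a trial that is not abandoned, and a dirty node $b$. We call an index $i$ \emph{hidden} if $(b,i)$ is not a mismatch and the $i$-th block of $X_b$ is not pinned at the end. For every other index we know both blocks and their offsets. Indeed, for a pinned index that is not a mismatch, the two blocks are equal. Their offsets differ by the total difference in length of the earlier mismatching blocks.

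The hidden blocks of $X_b$ and $Y_b$ are equal. So the $j$-th hidden letter of $X_b$ and the $j$-th hidden letter of $Y_b$ form a good pair, which we call a \emph{hidden pair}. We know the positions in $v$ of all hidden pairs and the types of all other symbols. The \emph{value} of the trial is the minimum cost of a matching of $v$ that contains all hidden pairs. It is determined by the stored data, and it is never smaller than $\dist(v)$.

\begin{lemma}\label{lem:main}
If $\dist(w)\le k$, then with probability at least $3/4$ a trial is not abandoned and its value is $\dist(w)$.
\end{lemma}
\begin{proof}
Fix an optimal matching $\mu$ of $v$, independently of the trial, and let $\A_b$ be as in Lemma~\ref{lem:ladder}. We require three events.

The first is the event of Lemma~\ref{lem:cuts}(i), which fails with probability at most $1/32$.

The second is that Lemma~\ref{lem:cuts}(iii) holds for every $\A_b$. The alignments leave at most $4k\lambda$ letters unaligned, so this fails with probability at most $16k\lambda^2/K=1/10$. When it holds there are at most $\Delta$ mismatches, because $X_b=Y_b$ for clean nodes.

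The third is that at most $40k\lambda^2$ blocks are pinned on account of dirty nodes $a$. There are at most $2k\lambda^2$ pairs $(a,b)$ with $a$ dirty and $a\subseteq b$. By Lemma~\ref{lem:cuts}(ii), each pins at most $1+4(8k+1)/K\le2$ blocks in expectation. By Markov's inequality, this event fails with probability at most $1/10$. Unfinished nodes account for at most $\lambda^2$ further pins at any time.

With probability more than $3/4$ all three events hold, and then the trial is not abandoned. Call the pairs $(s_i,t_i)\in\A_b$ at corresponding cuts \emph{anchors}. They belong to $\mu$.

Let $i$ be a hidden index of $b$, and let $\ell$ be the length of its blocks. By (P1) with $a=b$ we have $i\ge1$, so the blocks follow the anchor $(s_i,t_i)$. We claim that both $X_b[s_i,s_i+\ell]$ and $Y_b[t_i,t_i+\ell]$ are contiguous in $v$.

If the first is not, Observation~\ref{obs:gap} gives a dirty node $a\subseteq L_b$ whose midpoint is crossed while block $i$ is open. Then (P1) pins this block, a contradiction. If the second is not, then $Y_b[t]$ and $Y_b[t+1]$ are separated by the midpoint of a dirty node $a\subseteq R_b$, for some $t_i\le t<t_i+\ell$. As $|s_i-t_i|\le4k$, the interval $[s_i,s_i+\ell]$ meets $[t-4k,t+4k]$. Then (P2) pins block $i$, again a contradiction.

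We now add the hidden pairs to $\mu$, block by block, and within a block from the inside out. By the claim, each new pair immediately surrounds an anchor or the pair added just before it. So Lemma~\ref{lem:exchange} adds it without increasing the cost.

No anchor and no previously added pair is lost in the process. The lemma only removes pairs that share exactly one end with the new pair. Hidden pairs are disjoint, and an anchor that touches a hidden block is the last hidden pair of that block. We end with an optimal matching that contains all hidden pairs.
\end{proof}

The algorithm outputs the minimum of $k+1$ and the values of the trials that were not abandoned. By Lemma~\ref{lem:main}, this is correct w.h.p.

\subsubsection{Computing the value and the edits}
Give each hidden pair its own fresh type and \emph{lock} its symbols, which means that they must be in good pairs. Any symbol of the resulting word can be retrieved from the stored data in polynomial time: we find its ladder and offset by counting, and then consult the parse of its block.

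\begin{lemma}\label{lem:eval}
Suppose that we have such access to a word of length at most $n$ with $\rho$ runs. Then the minimum cost of a matching that respects the locks, capped at $k+1$, can be computed in $n^{\Oh(\log n)}$ time with $\Oh(\log^2 n)$ additional bits. It can also be computed in polynomial time with $\Oh(k^2\rho^2)$ additional words.
\end{lemma}
\begin{proof}
A nondeterministic pushdown automaton with $\Oh(\log n)$ bits of auxiliary memory can test in polynomial time whether the cost is at most a given number. For each symbol it guesses whether to skip it, push it, or pair it with the top of the stack. Every language accepted by such a machine is decidable in deterministic space $\Oh(\log^2 n)$~\cite{Ruzzo}. This gives the first claim.

For the second, let $f(i,j)$ be the optimum for the positions $(i,j]$. For $j-i\ge2$, it is the minimum of the sums $f(i,l)+f(l,j)$ for $i<l<j$ and of $f(i+1,j-1)$ plus the cost of the outer pair. Let $H(i)$ be the number of opening minus closing brackets among the first $i$ symbols. Call the minimum of $H$ on $[i,j]$ the \emph{base} of $(i,j)$.

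If $f(i,j)\le k$ and the base is $\beta$, then $H(i),H(j)\le\beta+2k$, since at most $2k$ symbols are faulty. The subproblems that attain $f(i,j)$ therefore have value at most $k$ and base in $[\beta,\beta+2k+1]$. We process the bases in decreasing order, shorter intervals first, and keep only such subproblems. Their endpoints have $H\in[\beta,\beta+4k+1]$. Each value of $H$ occurs at most $\rho+1$ times, so we keep $\Oh(k^2\rho^2)$ entries.
\end{proof}

To obtain a repair, take a trial of minimum value. Try all allowed deletions and substitutions of unlocked symbols until one lowers the value by one. Such an edit exists, as any edit prescribed by an optimal matching will do. Apply it and repeat. This gives $\dist(w)$ edits that make $v$ well-bracketed. They repair $w$ as well, because $w$ is obtained from $v$ by inserting well-bracketed substrings.

Each edited symbol is known as $D(I)[t]$ or $U(I)[t]$ for a maximal clean node $I$. One more forward pass finds its position. The symbol $D(I)[t]$ is the $t$-th closing bracket that finds the counter of $I$ at zero. The symbol $U(I)[t]$ is the last opening bracket that raises this counter to $|U(I)|-t+1$.

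\subsubsection{Complexity}
A block takes $\Oh(K\lambda)=\Oh(k\lambda^3)$ words. In one trial, Lemma~\ref{lem:recover} uses $\Oh(k^2\lambda^4)$ words and the pinned blocks use $\Oh(k^2\lambda^5)$ words. The counters, loose brackets, alarms and records take $\Oh(k\lambda)$ words. Over $\Oh(\log n)$ trials the space is $\Oh(k^2\log^6 n)$ words. We apply Lemma~\ref{lem:eval} with $\rho=\Oh(k\lambda)$, so its polynomial-time version needs $\Oh(k^4\log^2 n)$ words. This completes the proof of Theorem~\ref{th:upper}.

\subsection{Space lower bound~--- Proof of Theorem~\ref{th:lower}}\label{sec:lower}
Two passes in the same direction need $\Omega(\sqrt n)$ bits even to decide whether $\dist(w)=0$~\cite{JN}. Mirroring a word preserves its distance, so we may assume that the first pass is forward and the second is backward. We may also assume that $k\ge5$ and that $n$ is large. Let $\kappa=\min\{\lfloor k/5\rfloor,\lfloor c_0n^{1/5}\rfloor\}$ for a small constant $c_0>0$.

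We encode a $\kappa\times\kappa$ binary matrix using only $\Oh(\kappa)$ errors, so that a query placed to its left selects one entry. We then hide the query from the forward pass, using the nested construction of~\cite{MMN}. The backward pass meets the matrix before the query and has to remember it.

\paragraph{Encoding a matrix} We use types $(c,0)$ and $(c,1)$ for $c\in[1,\kappa]$, and types $\theta_r$ for $r\in[1,\kappa]$. In this construction \emph{every bracket is written twice in a row}. For a string $Z$ of opening brackets, $\overline Z$ denotes the string of closing brackets that makes $Z\overline Z$ well-bracketed.

For a binary matrix $u$, let $T_r$ be the string of opening brackets of types $(1,u_{r,1}),\ldots,(\kappa,u_{r,\kappa})$. Let $S_r$ consist of $T_r$, a closing bracket of type $\theta_r$, and $\overline{T_r}$. Put $S(u)=S_1\cdots S_\kappa$. For a query $q=(r,c)$, let $Z(q)$ consist of the opening brackets of types $(1,0),(1,1),\ldots,(\kappa,0),(\kappa,1),\theta_r$, with $(c,0)$ omitted.

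\begin{lemma}\label{lem:gadget}
Let $P$ be a string of opening brackets of types other than those above. The distance of $P\,\overline{Z(q)}\,Z(q)\,S(u)\,\overline P$ is at most $5\kappa-2$ if $u_q=1$, and at least $5\kappa$ if $u_q=0$.
\end{lemma}
\begin{proof}
Let $q=(r,c)$. The part between $P$ and $\overline P$ has $4\kappa^2+10\kappa$ symbols.

Suppose that $u_q=1$. Match $P$ with $\overline P$, and $T_j$ with $\overline{T_j}$ for all $j\ne r$. Match the brackets $\theta_r$ of $S_r$ with those of $Z(q)$. Since $T_r$ is a subsequence of the rest of $Z(q)$, we can also match all of $\overline{T_r}$ into $Z(q)$. The middle part now has $2\kappa^2+2$ good pairs. Pair each of its other $10\kappa-4$ symbols with its adjacent copy, at cost $1$ per pair.

Suppose that $u_q=0$. In the middle part, only $2\kappa^2+2$ closing brackets have an earlier opening bracket of their type. They are those of the strings $\overline{T_j}$ and the two copies of $\theta_r$ in $S_r$. If a copy of $\theta_r$ is in a good pair, this pair encloses all opening brackets of type $(c,0)$ that precede $\overline{T_r}$. Both brackets of type $(c,0)$ in $\overline{T_r}$ are then faulty. So the middle part has at most $2\kappa^2$ good pairs in any case, and at least $10\kappa$ faulty symbols.
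\end{proof}

\paragraph{Hiding the query} Let $N=\kappa^2$. Let $\nu$ be the distribution that gives a blank $\bot$ with probability $1/2$ and a uniform query otherwise. The string $Z(\bot)$ is empty.

There are $N$ \emph{rounds} of $2N$ \emph{slots} each, and every slot of every round has its own copy of the types. The data of round $l$ are a vector $A_l$ of $2N$ queries or blanks, an index $i_l\in[1,2N]$, and one more query or blank $x_l$. Let $B$ be the concatenation of the strings $Z(A_l[i])$ for $i>i_l$. The round consists of two pieces,
\[Z(A_l[1])\cdots Z(A_l[2N])\qquad\text{and}\qquad \overline B\;\overline{Z(x_l)}\;Z(x_l)\;B,\]
where $Z(x_l)$ uses the types of slot $i_l$. If $x_l=A_l[i_l]$, cancellation reduces the round to its first piece.

After all rounds comes the \emph{final piece}. It consists of the strings $\overline{Z(A_l[i])}$ in decreasing lexicographic order of $(l,i)$. For one special round $j$, we insert $S(u)$ just before the string of slot $(j,i_j)$, using the types of that slot. We pad every piece to a fixed length with adjacent good pairs. The construction needs $\Oh(N^2\kappa)=\Oh(\kappa^5)$ symbols and types, so we can make the total length exactly $n$.

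We draw the input as follows, with all choices independent. The matrix $u$ and the round $j$ are uniform, and the entries of $A=(A_1,\ldots,A_N)$ have distribution $\nu$. For $l\ne j$, the index $i_l$ is uniform in $[1,2N]$ and $x_l=A_l[i_l]$. In the special round, $i_j=i$ is uniform in $[1,N]$ and $x_j=q$ is drawn from $\nu$.

Let $G$ be the event that $A_j[i]=\bot$ and $q\ne\bot$. It has probability $1/4$. On $G$, Observation~\ref{obs:cancel} reduces the input to a word as in Lemma~\ref{lem:gadget}, so the correct answer reveals $u_q$.

Run a constant number of copies of the algorithm in parallel, take the majority answer, and fix the best random bits. This gives a deterministic algorithm that errs with probability at most $1/16$ on our distribution. Let $m$ be its space in bits and put $\delta=\sqrt{m/N}$. Let $M$ be its memory when the forward pass reaches the final piece, and let $V=(A,j,i,i_1,\ldots,i_{j-1},M)$. The next lemma uses a hybrid argument in the style of~\cite{MMN,JN,CCKM}.

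\begin{lemma}\label{lem:hide}
The distribution of $(V,q)$ is within total variation distance $7\delta$ of one in which $q$ is independent of $V$, and the variables other than $M$ have the same joint distribution as before.
\end{lemma}
\begin{proof}
Let $E$ consist of $j$, the vectors $A_l$ for $l\ne j$, and $i_1,\ldots,i_{j-1}$. Given $E$, the memory after the first piece of round $j$ is a function $\gamma(y)$ of $y=A_j$. Let $\Pi(y,i,x)$ be the distribution of $M$, over $i_{j+1},\ldots,i_N$, when $i_j=i$ and $x_j=x$. It depends on $y$ only through $\gamma(y)$ and $y_{>i}$. Let $\Pi(y)$ be the average of $\Pi(y,i,y_i)$ over $i\in[1,2N]$. We write $\|\cdot\|$ for total variation distance.

First consider the experiment in which no round is special. Its indices are independent given $A$, and the chain rule gives $\sum_j I(M;i_j\mid A,i_1,\ldots,i_{j-1})\le m$. By the inequalities of Pinsker and Jensen, the expectation of $\|\Pi(y,i,y_i)-\Pi(y)\|$ over $E$, $y$ and $i\in[1,2N]$ is at most $\delta$. Therefore
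\begin{equation}\label{eq:half}
\mathbb E\,\|\Pi(y,i,y_i)-\Pi(y)\|\le2\delta\quad\text{if $i$ is uniform in either half of $[1,2N]$.}
\end{equation}

Now let $i$ be uniform in the lower half and $i'$ in the upper half. Draw $y'$ from the distribution of $A_j$ conditioned on $\gamma(y')=\gamma(y)$ and $y'_{>i}=y_{>i}$. Then $(E,i,i',y')$ has the same distribution as $(E,i,i',y)$. Moreover,
\[\Pi(y,i,y'_i)=\Pi(y',i,y'_i)\;\approx\;\Pi(y')\;\approx\;\Pi(y',i',y'_{i'})=\Pi(y,i',y_{i'})\;\approx\;\Pi(y).\]
The equalities hold because $y$ and $y'$ have the same value of $\gamma$ and agree beyond $i$. By~\eqref{eq:half}, each of the three other steps has expected distance at most $2\delta$.

The chain rule also gives $\sum_i I(y_i;\gamma(y)\mid y_{>i},E)\le m$. So, given $E$, $y$ and $i$, the distribution of $y'_i$ is at expected distance at most $\delta$ from $\nu$. Replacing $y'_i$ by $q$, we get $\mathbb E\,\|\Pi(y,i,q)-\Pi(y)\|\le7\delta$. Drawing $M$ from $\Pi(y)$ in place of $\Pi(y,i,q)$ gives the required distribution.
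\end{proof}

\paragraph{The backward pass} Let $C$ be the memory when the backward pass leaves the final piece. It is a function of $V$ and $u$. For a fixed value of $V$ and a query $q$, let $1/2+\alpha(V,q)$ be the best probability of guessing $u_q$ from $C$ when $u$ is uniform. The entries of $u$ are independent, so for this value of $V$ we have $\sum_q I(C;u_q)\le m$. By Pinsker's and Jensen's inequalities, the average of $\alpha(V,q)$ over the $N$ queries is at most $\delta$.

Fix all random choices except $u$, so that $G$ holds. The output is now a function of $C$, and it is wrong with probability at least $1/2-\alpha(V,q)$. The event $G$ is determined by $(V,q)$ and does not involve $M$. Lemma~\ref{lem:hide} therefore gives
\[\frac1{16}\;\ge\;\mathbb E\Big[\mathbf 1_G\cdot\Big(\frac12-\alpha(V,q)\Big)\Big]\;\ge\;\frac14\Big(\frac12-\delta\Big)-7\delta\;\ge\;\frac18-8\delta.\]
Hence $\delta\ge1/128$ and $m=\Omega(\kappa^2)=\Omega(\min\{k^2,n^{2/5}\})$. This completes the proof of Theorem~\ref{th:lower}.

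\section{Conclusions}
We have shown that two passes in opposite directions suffice to compute the Dyck edit distance in $\tilde\Oh(k^2)$ space, and that no two-pass algorithm does substantially better when $k\le n^{1/5}$. Our lower bound uses many types of brackets, and it does not extend to a third pass. We leave open whether it holds for two types, and whether a larger constant number of passes allows space nearly linear in $k$. It would also be interesting to reach $\tilde\Oh(k^2)$ space with total running time $n\cdot\poly(k,\log n)$.

\begin{thebibliography}{99}\small
\bibitem{BO} A. Backurs, K. Onak. Fast algorithms for parsing sequences of parentheses with few errors. PODS 2016.
\bibitem{BZ} D. Belazzougui, Q. Zhang. Edit distance: sketching, streaming, and document exchange. FOCS 2016.
\bibitem{BR} M. Bellare, J. Rompel. Randomness-efficient oblivious sampling. FOCS 1994.
\bibitem{BK} S. Bhattacharya, M. Kouck\'y. Locally consistent decomposition of strings with applications to edit distance sketching. STOC 2023.
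\bibitem{CCKM} A. Chakrabarti, G. Cormode, R. Kondapally, A. McGregor. Information cost tradeoffs for augmented index and streaming language recognition. SIAM J. Comput., 2013.
\bibitem{CKP} R. Clifford, T. Kociumaka, E. Porat. The streaming $k$-mismatch problem. SODA 2019.
\bibitem{Das} D. Das, J. Gilbert, M. Hajiaghayi, T. Kociumaka, B. Saha. Dynamic Dyck and tree edit distance: decompositions and reductions to string edit distance. arXiv:2510.17799, 2025.
\bibitem{diG} F. di Gravina. Deterministic combinatorial $k$-Dyck edit distance in $O(n)+\widetilde O(k^3)$ time. arXiv:2612.06163, 2026.
\bibitem{Fried} D. Fried, S. Golan, T. Kociumaka, T. Kopelowitz, E. Porat, T. Starikovskaya. An improved algorithm for the $k$-Dyck edit distance problem. SODA 2022.
\bibitem{JN} R. Jain, A. Nayak. The space complexity of recognizing well-parenthesized expressions in the streaming model: the index function revisited. IEEE Trans. Inf. Theory, 2014.
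\bibitem{JNW} C. Jin, J. Nelson, K. Wu. An improved sketching algorithm for edit distance. STACS 2021.
\bibitem{KR} R. M. Karp, M. O. Rabin. Efficient randomized pattern-matching algorithms. IBM J. Res. Dev., 1987.
\bibitem{KPS} T. Kociumaka, E. Porat, T. Starikovskaya. Small-space and streaming pattern matching with $k$ edits. FOCS 2021.
\bibitem{KS23} M. Kouck\'y, M. Saks. Simple, deterministic, fast (but weak) approximations to edit distance and Dyck edit distance. SODA 2023.
\bibitem{KS24} M. Kouck\'y, M. Saks. Almost linear size edit distance sketch. STOC 2024.
\bibitem{KLS} A. Krebs, N. Limaye, S. Srinivasan. Streaming algorithms for recognizing nearly well-parenthesized expressions. MFCS 2011; arXiv:1206.0206.
\bibitem{MMN} F. Magniez, C. Mathieu, A. Nayak. Recognizing well-parenthesized expressions in the streaming model. STOC 2010; SIAM J. Comput., 2014.
\bibitem{PL} E. Porat, O. Lipsky. Improved sketching of Hamming distance with error correcting. CPM 2007.
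\bibitem{RS} J. Radoszewski, T. Starikovskaya. Streaming $k$-mismatch with error correcting and applications. DCC 2017; Inf. Comput., 2020.
\bibitem{RRRS} S. Raskhodnikova, D. Ron, R. Rubinfeld, A. Smith. Sublinear algorithms for approximating string compressibility. Algorithmica, 2013.
\bibitem{Ruzzo} W. L. Ruzzo. Tree-size bounded alternation. J. Comput. Syst. Sci., 1980.
\end{thebibliography}
\end{document}
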